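\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dep}{dep}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sum formulas with arbitrary lower bounds]{Sum formulas for polynomial multiple zeta values with arbitrary lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Saito evaluated the sums of polynomial multiple zeta(-star) values of fixed weight and depth in which one prescribed component is at least $2$. We extend their generating functions to arbitrary lower bounds on the components, and we determine exactly which lower bounds give a closed form in the gamma function and its derivatives. Besides constant bounds and their case, there is one infinite family for the non-star values, and there are two for the star values. We also obtain the complete list of Ohno sums of multiple zeta values that have such a closed form.
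\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Multiple zeta(-star) values and the sum formula}
By an \emph{index} we mean a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, with $r\ge0$. It has weight $|\bk|=k_1+\dots+k_r$, depth $\dep\bk=r$, and reversal $\overleftarrow{\bk}=(k_r,\dots,k_1)$. It is \emph{admissible} unless it ends in $1$. The notation $\{\bk\}^h$ stands for $h$ repetitions of $\bk$. Admissible indices give the multiple zeta(-star) values
\[
 \zeta(\bk)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\dotsm n_r^{k_r}},\qquad
 \zeta^\star(\bk)=\sum_{0<n_1\le\dots\le n_r}\frac1{n_1^{k_1}\dotsm n_r^{k_r}},
\]
which span a $\mathbb{Q}$-algebra $\mathcal{Z}$. For the other indices we use the harmonic regularization of \cite{IKZ}, which takes values in $\mathcal{Z}[T]$ and has $\zeta(1)=T$. By the sum formula of Granville and Zagier, the $\zeta(\bk)$ of weight $w$ and depth $r<w$ with $k_r\ge2$ add up to $\zeta(w)$.

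\subsection{Polynomial multiple zeta(-star) values and their sum formula}
The \emph{polynomial multiple zeta values} of Hirose, Murahara, and Saito are
\[
 \zeta_{x,y}(\bk)=\sum_{i=0}^r\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})x^{k_1+\dots+k_i}y^{k_{i+1}+\dots+k_r},
\]
and $\zeta^\star_{x,y}$ is formed in the same way from $\zeta^\star$. They give the ordinary values at $(x,y)=(1,0)$ and the symmetric values of Kaneko and Zagier at $(1,-1)$. Put
\[
 \psi_1(W)=\sum_{k\ge2}\zeta(k)W^{k-1},\qquad
 \Gamma_1(W)=\exp\Biggl(\sum_{k\ge1}\frac{\zeta(k)}kW^k\Biggr),\qquad
 \gamma_A(W)=\frac{\Gamma_1(W)}{\Gamma_1((1-A)W)}.
\]

\begin{thm}[Hirose, Murahara, and Saito \cite{HMS}]\label{thm:HMS}
We have
\begin{align*}
 &\sum_{\bk,\bl,\ a\ge2}\zeta_{x,y}(\bk,a,\bl)A^{\dep\bk}B^{\dep\bl}W^{|\bk|+a+|\bl|}\\
 &=\frac{yW}{1-B}\bigl(\psi_1(y(1-A)W)-\psi_1(y(B-A)W)\bigr)\gamma_A(xW)\gamma_A(yW)\\
 &\quad+\frac{xW}{1-A}\bigl(\psi_1(x(1-B)W)-\psi_1(x(A-B)W)\bigr)\gamma_B(xW)\gamma_B(yW),
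\end{align*}
and there is a formula of the same shape for $\zeta^\star_{x,y}$.
\end{thm}

Later work treats sums of fixed height \cite{HMSheight}, weighted sums of interpolated values \cite{KMO}, and parity conditions on finite and symmetric values \cite{MO}. Other lower bounds were considered by Murahara and Saito \cite{MS}, who imposed $k_i\ge3$ or $k_i,k_j\ge2$ for finite values and for symmetric values modulo $\zeta(2)$. We treat all lower bounds.

\subsection{Generating functions for arbitrary lower bounds}
Fix a list $A_0,c_1,A_1,\dots,c_h,A_h$ of indeterminates $A_i$ and integers $c_i\ge2$. With $N_i=\sum_{j\ge i}(c_j-1)$, put
\[
 \Psi(W)=\sum_{0<n_1<\dots<n_{N_1}}\ \prod_{j=1}^{N_1}\frac{W}{n_j-(1-A_h)W}\prod_{i=1}^h\frac{W}{n_{N_i}-(A_{i-1}-A_h)W}.
\]
Let $\Psi_{ij}$ be the same series for the part of the list read from $A_i$ to $A_j$, backwards if $i>j$. Thus $\Psi_{ii}=1$. We also put
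\[
 \Psi^\star_{ji}=\sum(-1)^{|j-i|-p}\,\Psi_{i_0i_1}\dotsm\Psi_{i_{p-1}i_p}\Big|_{A_0\to-A_0,\dots,A_h\to-A_h},
\]
the sum being over the strictly monotone sequences $i=i_0,\dots,i_p=j$.

\begin{thm}\label{thm:gen}
Let $\bk=(\bk_0,a_1,\bk_1,\dots,a_h,\bk_h)$, where the $\bk_i$ run over all indices and the $a_i$ over the integers $a_i\ge c_i$. Then
\begin{align*}
 \sum\zeta_{x,y}(\bk)W^{|\bk|}\prod_{i=0}^hA_i^{\dep\bk_i}
 &=\sum_{i=0}^h\Psi_{0i}(xW)\Psi_{hi}(yW)\gamma_{A_i}(xW)\gamma_{A_i}(yW),\\
 \sum\zeta^\star_{x,y}(\bk)W^{|\bk|}\prod_{i=0}^hA_i^{\dep\bk_i}
 &=\sum_{i=0}^h\frac{\Psi^\star_{0i}(xW)\Psi^\star_{hi}(yW)}{\gamma_{-A_i}(xW)\gamma_{-A_i}(yW)}.
\end{align*}
\end{thm}

For $h=1$ and $c_1=2$, partial fractions turn this into Theorem~\ref{thm:HMS}.

\begin{rem}
The non-star formula with $y=0$ is a form of Ohno's relation \cite{Ohno} for regularized values; compare \cite{HMSOhno,Iga}. We prove it by the connector method of Seki and Yamamoto \cite{SY}.
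\end{rem}

\subsection{Main theorem}
Unlike Theorem~\ref{thm:HMS}, the general formula contains nested sums. Our main theorem decides when they can be removed. For an index $\bmm=(m_1,\dots,m_r)$ of lower bounds, put
\[
 S_{x,y}(\bmm)=\sum_{k_1\ge m_1,\dots,k_r\ge m_r}\zeta_{x,y}(\bk)W^{|\bk|}.
\]
Define $S^\star_{x,y}(\bmm)$, $S(\bmm)$, and $S^\star(\bmm)$ likewise from $\zeta^\star_{x,y}$, $\zeta$, and $\zeta^\star$. The coefficients of $S(\bmm)$ are the Ohno sums. Let
\[
 \mathcal{R}=\mathbb{Q}[T,\zeta(2),\zeta(3),\dots],\qquad
 \mathcal{P}=\mathcal{R}[W,\psi_1(W),\psi_1'(W),\psi_1''(W),\dots],
\]
and let $\mathcal{P}_{x,y}$ be the ring generated by $f(xW)$ and $f(yW)$ for $f\in\mathcal{P}$. Our formulas lie in these rings, while our impossibility results concern a much larger class.

\begin{defn}
Let $\mathcal{G}$ be the field of meromorphic functions on $\mathbb{C}$ generated by $W$, by all meromorphic functions with a positive integer period, and by all $e^{cW}$ and $\Gamma^{(j)}(aW+b)$ with $a\in\mathbb{Q}^\times$, $b,c\in\mathbb{C}$, and $j\ge0$. A series in $W$ is \emph{of gamma type} if it is a polynomial in $T$ whose coefficients are meromorphic functions algebraic over $\mathcal{G}$.
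\end{defn}

\begin{thm}[Main theorem]\label{thm:main}
For an index $\bmm$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] For some $a,b,h\ge0$ and $c\ge1$, the index $\bmm$ is one of
\[
 \{c\}^h,\qquad(\{1\}^a,2,\{1\}^b),\qquad(\{\{1\}^a,2\}^h,\{1\}^a).
\]
\item[(b)] $S_{x,y}(\bmm)\in\mathcal{P}_{x,y}$.
\item[(c)] For every $j$, the coefficient of $y^j$ in $S_{1,y}(\bmm)$ and that of $x^j$ in $S_{x,1}(\bmm)$ are of gamma type.
\end{enumerate}
The same holds for $S^\star_{x,y}$ if the list in \textup{(a)} is replaced by
\[
 \{c\}^h,\qquad(\{1\}^a,2,\{1\}^b),\qquad(1,\{2\}^h,1),\qquad(\{1,2\}^h,1).
\]
Finally, $S(\bmm)$ is of gamma type if and only if $S(\bmm)\in\mathcal{P}$, if and only if $\bmm$ is one of
\[
 \{c\}^h,\qquad(\{\{1\}^a,2\}^h,\{1\}^b).
\]
\end{thm}

The indices $(\{1\}^a,2,\{1\}^b)$ are those of Theorem~\ref{thm:HMS}. The indices $\{c\}^h$ give symmetric sums, whose evaluation is classical, and Ohno's relation reduces $S(\{\{1\}^a,2\}^h)$ to them. Explicit formulas for the other families are given in Subsection~\ref{subsec:closed}.

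\subsection{A corollary of the main theorem}
Theorem~\ref{thm:main} is unconditional. To pass from functions to individual numbers we use the \emph{period conjecture}, which asserts that the period map from motivic multiple zeta values to $\mathcal{Z}$ is injective.

\begin{cor}\label{cor:numbers}
Consider one of $S_{x,y}(\bmm)$, $S^\star_{x,y}(\bmm)$, and $S(\bmm)$. If $\bmm$ is in the corresponding list, then the coefficient of $W^w$ lies in $\mathcal{R}[x,y]$ for every $w$. If $\bmm$ is not in the list and the period conjecture holds, then it lies outside $\mathcal{R}[x,y]$ for infinitely many $w$.
\end{cor}

\begin{rem}
The formulas specialize to $\zeta^\star$ and, without reduction modulo $\zeta(2)$, to the symmetric values. We do not classify the lower bounds for these specializations taken alone.
\end{rem}

\section{Generating functions for sums with lower bounds}
\subsection{Regularized products}
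Put $T_N=\sum_{n\le N}1/n$. By \cite{IKZ}, the series for $\zeta^{(\star)}(\bk)$ truncated at $N$ differs from $\zeta^{(\star)}(\bk)|_{T=T_N}$ by $O(N^{-1}\log^jN)$ for some $j$. This property characterizes the regularized value.

Let $M_n$ be series in noncommuting variables, with constant term $1$, such that $M_n=1+e/n+O(n^{-2})$ coefficientwise. We define
\[
 \prod_nM_n=\lim_{N\to\infty}M_1\dotsm M_N\exp((T-T_N)e).
\]
The limit exists because $\exp(T_{n-1}e)M_n\exp(-T_ne)=1+O(n^{-2}\log^jn)$ coefficientwise. Substituting $T=T_N$ recovers $M_1\dotsm M_N$ up to $O(N^{-1}\log^jN)$. In all our uses the estimates are locally uniform in $W$ away from the poles of the factors. In particular,
\begin{equation}\label{eq:prod}
 \sum_{\bmm}S(\bmm)z_{m_1}\dotsm z_{m_r}=\prod_n\Biggl(1+\sum_{m\ge1}\frac{W^mz_m}{n^{m-1}(n-W)}\Biggr).
\end{equation}
Hence $S(\bmm)$ is meromorphic with at most simple poles, and $\partial S(\bmm,1)/\partial T=S(\bmm)$. Inverting each factor shows that the inverse of \eqref{eq:prod} is $\sum(-1)^rS^\star(\bmm)z_{m_r}\dotsm z_{m_1}$, so that
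\begin{equation}\label{eq:antipode}
 \sum_{i=0}^r(-1)^iS^\star(m_1,\dots,m_i)S(m_r,\dots,m_{i+1})=0\qquad(r\ge1).
\end{equation}
The definition of the polynomial values gives
\begin{equation}\label{eq:split}
 S^{(\star)}_{x,y}(\bmm)=\sum_{i=0}^rS^{(\star)}(m_1,\dots,m_i)\big|_{W\to xW}\;S^{(\star)}(m_r,\dots,m_{i+1})\big|_{W\to yW}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gen}}
Put
\[
 F=\sum_{r_0,\dots,r_h\ge0}S(\{1\}^{r_0},c_1,\{1\}^{r_1},\dots,c_h,\{1\}^{r_h})A_0^{r_0}\dotsm A_h^{r_h}.
\]

\begin{lem}\label{lem:F}
We have $F=\Psi(W)\gamma_{A_h}(W)$.
\end{lem}

\begin{proof}
Take $W$ and the $A_i$ small. Put $t_i=(1-A_i)W$, $t=t_h$, $m_0=0$, and $C(m,n)=\prod_{l=1}^ml/(n+l-t)$. Since $1+A_iW/(l-W)=(1-t_i/l)/(1-W/l)$, the truncation of $F$ at $N$ is
\[
 \prod_{l\le N}\frac{1-t/l}{1-W/l}\cdot\sum_{0<m_1<\dots<m_h\le N}C(m_h,0)\prod_{i=1}^h\Biggl(\frac{W^{c_i}}{m_i^{c_i}}\prod_{m_{i-1}<l<m_i}\Bigl(1-\frac{t_{i-1}}l\Bigr)\Biggr).
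\]
The first product regularizes to $\gamma_{A_h}(W)$, and the sum converges uniformly with tail $O(N^{-1/2})$. Telescoping gives
\begin{align*}
 \frac{C(m,n)}m&=\sum_{n'>n}\frac{C(m,n')}{n'-t}&&(m\ge1),\\
 \sum_{m'>m}\frac{C(m',n)}{m'}\prod_{m<l<m'}\Bigl(1-\frac{t_{i-1}}l\Bigr)&=\frac{C(m,n)}{n+t_{i-1}-t}&&(n\ge1).
\end{align*}
For $i=h,\dots,1$ in turn, apply the first identity $c_i-1$ times and the second once. Since $C(0,n)=1$, the sum becomes $\Psi(W)$.
\end{proof}

Define $F_{ij}$ from the part of the list between $A_i$ and $A_j$, as for $\Psi_{ij}$, and define $F^\star_{ij}$ likewise with $S^\star$. By \eqref{eq:split}, the left-hand sides in Theorem~\ref{thm:gen} are $\sum_iF^{(\star)}_{0i}(xW)F^{(\star)}_{hi}(yW)$. Lemma~\ref{lem:F} now gives the first formula.

By \eqref{eq:antipode}, the inverse of the triangular matrix $(F_{ij})_{i\le j}=(\Psi_{ij}\gamma_{A_j})_{i\le j}$ has entries $(-1)^{j-i}F^\star_{ji}$ with all the $A_l$ negated. Thus $F^\star_{ji}=\Psi^\star_{ji}/\gamma_{-A_i}$ for $i\le j$, and also for $i>j$ by reversing the list. This gives the second formula.\qed

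\subsection{Closed forms}\label{subsec:closed}
Let $\mathcal{L}$ consist of the indices $\{c\}^h$ and $(\{\{1\}^a,2\}^h,\{1\}^b)$. Let $\mathcal{L}^\star$ consist of the indices
\[
 \{c\}^h,\quad(\{1\}^a,2,\{1\}^b),\quad(\{1\}^a,\{2\}^h),\quad(1,\{2\}^h,1),\quad\{1,2\}^h,\quad(\{1,2\}^h,1).
\]
Both sets are closed under taking initial segments.

Put $p_n=W/n$ and $q_n=W/(n-W)$. Repeated use of $p_nq_n=q_n-p_n$ shows that $\sum_np_n^iq_n^j\in\mathcal{P}$ whenever $i+j\ge2$. Also $S(1)=W(T+\psi_1(W))\in\mathcal{P}$.

\begin{prop}\label{prop:suff}
We have $S(\bmm)\in\mathcal{P}$ for $\bmm\in\mathcal{L}$. Moreover, if $(t-1+B)(t+B)^{a+1}+Z=\prod_{j=1}^{a+2}(t-\lambda_j)$, then
\[
 \Pi(W):=\sum_{h,b\ge0}S(\{\{1\}^a,2\}^h,\{1\}^b)Z^hB^b=\frac{\Gamma_1(W)\Gamma_1(-BW)^{a+1}}{\Gamma_1(\lambda_1W)\dotsm\Gamma_1(\lambda_{a+2}W)},
\]
and $S_{x,y}(\{\{1\}^a,2\}^h,\{1\}^a)$ is the coefficient of $Z^hB^a$ in $\Pi(xW)\Pi(yW)$.
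\end{prop}

\begin{proof}
In Lemma~\ref{lem:F}, take all $c_i=2$ and $A_h=B$, and extract the coefficient of $(A_0\dotsm A_{h-1})^a$. This gives
\[
 \Pi(W)=\gamma_B(W)\prod_n\biggl(1+\frac{ZW^{a+2}}{(n-(1-B)W)(n+BW)^{a+1}}\biggr).
\]
The formula follows because $\Gamma_1(W)=\prod_n(1-W/n)^{-1}$, and the last assertion follows from \eqref{eq:split}. The coefficients of $\log\Pi$ with respect to $Z$ and $B$ lie in $\mathcal{P}$. So do those of the logarithm of $\sum_hS(\{c\}^h)Z^h=\prod_n(1+Zp_n^{c-1}q_n)$.
\end{proof}

For the star values we insert the parameter $W$ into the binomial identities behind the two-one formula of Ohno and Zudilin; see \cite{HHT,Zhao}.

\begin{prop}\label{prop:suffstar}
We have $S^\star(\bmm)\in\mathcal{P}$ for $\bmm\in\mathcal{L}^\star$. Moreover,
\[
 \sum_{h\ge0}S^\star(\{1,2\}^h)Z^h=\prod_n\frac{1+Zp_n^2q_n}{1-Zp_nq_n^2},
\]
and for $h\ge1$,
\[
 S^\star(1,\{2\}^h,1)=S^\star(1)S^\star(1,\{2\}^h)-S^\star(1,1,\{2\}^h)+\sum_n(q_n^2-p_n^2)(p_nq_n)^h.
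\]
\end{prop}

\begin{proof}
Put $D(n,k)=\prod_{i=1}^k(n-i+1)/(n+i-W)$. For small $W$ we have $|D(n,k)|\le1$, and $D(n,k)\to1$ as $n\to\infty$. For $n,k\ge1$ one checks that
\begin{gather*}
 D(n,k)-D(n-1,k)=\frac{k(k-W)}{n(n-W)}D(n,k),\\
 (n-k+1)D(n,k-1)-(n-k)D(n,k)=(2k-W)D(n,k).
\end{gather*}
The second identity gives $nD(n,k)=kD(n,k)+\sum_{l>k}(2l-W)D(n,l)$ for $k\ge0$. Using the first, we obtain for $k\ge1$
\begin{align*}
 \sum_{m=1}^np_mq_mD(m,k)&=p_kq_kD(n,k),\\
 \sum_{m=1}^nq_mD(m,k)&=q_kD(n,k)+\sum_{l>k}(p_l+q_l)D(n,l).
\end{align*}
The last identity also holds for $k=0$ if the term $q_kD(n,k)$ is omitted. These two summations append $2$ and $1$, respectively, to the index of a truncated $S^\star$. Starting from $D(n,0)=1$ and letting $n\to\infty$, we find
\[
 \sum_hS^\star(\{1,2\}^h)Z^h=\prod_k\biggl(1+\frac{Z(p_k+q_k)p_kq_k}{1-Zp_kq_k^2}\biggr),
\]
which is the first formula. With $f_k=(p_k+q_k)(p_kq_k)^h$ and $g_k=\sum_{l<k}(p_l+q_l)$, we find in the same way
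\begin{gather*}
 S^\star(1,\{2\}^h)=\sum_kf_k,\qquad S^\star(1,1,\{2\}^h)=\sum_kf_k(g_k+q_k),\\
 S^\star(1,\{2\}^h,1)=\sum_kf_k\bigl(S^\star(1)-g_k-p_k\bigr).
\end{gather*}
The last equality uses that $\sum_{l\ge1}(p_l+q_l)D(n,l)$ is the truncation of $S^\star(1)$. The second formula follows.

Taking logarithms gives $S^\star(\{1,2\}^h)\in\mathcal{P}$. The reversals of $\{c\}^h$, $(\{1\}^a,2,\{1\}^b)$, $(\{1\}^a,\{2\}^h)$, and $(\{1,2\}^h,1)$ lie in $\mathcal{L}$, so these indices are settled by \eqref{eq:antipode} and induction on the depth. The second formula then settles $(1,\{2\}^h,1)$.
\end{proof}

\section{Hurwitz multiple zeta functions}
Define meromorphic functions $H(\bk)$ of $W$ by
\[
 \mathbf{H}(W)=\sum_{\bk}H(\bk)z_{k_1}\dotsm z_{k_d}=\prod_n\Biggl(1+\sum_{k\ge1}\frac{z_k}{(W-n)^k}\Biggr)\Bigg|_{T=0}.
\]
Then
\begin{equation}\label{eq:Hshift}
 \mathbf{H}(W+1)=\Bigl(1+\sum_kz_kW^{-k}\Bigr)\mathbf{H}(W).
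\end{equation}
In this section $f=\sum c_{\bk}H(\bk)$ is a finite sum with $c_{\bk}\in\mathbb{C}(W)$. We call it \emph{symmetric} if $c_{\bk}$ is invariant under permutations of $\bk$. The $H(k)$ are polygamma functions up to constants, so they lie in $\mathcal{G}$. By the harmonic product, $H(k_1)\dotsm H(k_d)$ is a symmetric sum whose part of depth $d$ is $\sum_\pi H(k_{\pi(1)},\dots,k_{\pi(d)})$. Hence, if the part of $f$ of largest depth is symmetric, we can remove it by subtracting a polynomial in the $H(k)$.

\subsection{Combinations of gamma type}
Linear independence of the $H(\bk)$ is known to follow from \eqref{eq:Hshift}; see \cite{Bou,Joy}. We need a refinement, which we prove with invariant differentials in the manner of Ax \cite{Ax}.

\begin{prop}\label{prop:sym}
If $f$ is algebraic over $\mathcal{G}$, then $f$ is symmetric.
\end{prop}

\begin{proof}
For a suitable integer $q\ge1$, let $\sigma$ be the shift $W\mapsto W+q$ and let $\mathcal{C}$ be the field of $\sigma$-invariant meromorphic functions. Then $f$ is algebraic over a field $\mathcal{K}$ generated over $\mathcal{C}(W)$ by finitely many $t_i$ and $g_i$ with $\sigma t_i-t_i\in\mathcal{C}(W)$ and $\sigma g_i/g_i\in\mathcal{C}(W)$. Truncate $\mathbf{H}$ at a weight $n$ that bounds the weights in $f$, and let $\mathcal{F}$ be the field generated over $\mathcal{K}$ by its coefficients.

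The forms $dt_i$, $dg_i/g_i$, and the coefficients of $\mathbf{H}^{-1}d\mathbf{H}$ span $\Omega_{\mathcal{F}/\mathcal{C}(W)}$ and are $\sigma$-invariant. Invariant forms independent over $\mathcal{C}$ are independent over $\mathcal{F}$, as one sees by applying $\sigma$ to a shortest relation.

We claim that the invariant forms $dH(1),\dots,dH(n)$ are independent over $\mathcal{C}$. If $t=\sum\mu_kH(k)$ with $\mu_k\in\mathcal{C}$ and $dt=0$, then $t$ is algebraic over $\mathcal{C}(W)$. The mean $t_0\in\mathcal{C}(W)$ of its conjugates satisfies
\[
 \sigma t_0-t_0=\sum_k\mu_k\sum_{j=0}^{q-1}(W+j)^{-k}.
\]
In the partial fraction expansion of the left-hand side, the coefficients of $(W+j)^{-k}$ for $j\in q\mathbb{Z}$ add up to zero. Thus all $\mu_k=0$.

Extending these forms to a basis of invariant forms, we obtain derivations $\delta_1,\dots,\delta_n$ of $\mathcal{F}/\mathcal{C}(W)$ with
\[
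 \delta_jt_i\in\mathcal{C},\qquad\delta_jg_i\in\mathcal{C}g_i,\qquad\delta_j\mathbf{H}=\mathbf{H}\xi_j,
\]
where $\xi_j-z_j$ is a $\mathcal{C}$-linear combination of words of length at least $2$. The $\delta_j$ preserve $\mathcal{K}$ and commute on it, and hence do the same on its algebraic closure in $\mathcal{F}$. If $d$ is the largest depth in $f$, then $\delta_{k_1}\dotsm\delta_{k_d}f=c_{(k_1,\dots,k_d)}$. The part of depth $d$ is therefore symmetric. We remove it and conclude by induction.
\end{proof}

Call an index \emph{trivial} if it has the form $\{1\}^j$ with $j\ge0$.

\begin{prop}\label{prop:simple}
If $f$ is algebraic over $\mathcal{G}$ and has at most simple poles at all large integers, then $c_{\bk}=0$ for every nontrivial $\bk$.
\end{prop}

\begin{proof}
Choose a counterexample in which the largest depth $d$ of a nontrivial index is minimal, and then the number of nontrivial indices of depth $d$ is minimal. Scale it so that one of these has coefficient $1$. The function $f(W+1)-f(W)$ satisfies the same hypotheses, and its coefficient of $H(\bk)$ is
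\[
 c_{\bk}(W+1)-c_{\bk}(W)+\sum_lc_{(l,\bk)}(W+1)W^{-l}.
\]
By minimality this vanishes for every nontrivial $\bk$. Taking $\dep\bk=d$ shows that the nontrivial indices of depth $d$ have constant coefficients. Taking $\dep\bk=d-1$ and using partial fractions as above gives $c_{(l,\bk)}=0$ for nontrivial $\bk$.

If $d\ge2$, Proposition~\ref{prop:sym} now shows that no nontrivial index of depth $d$ occurs, a contradiction. Thus $d=1$. But $H(k)$ has poles of order $k$ at all positive integers, whereas $H(\{1\}^j)$ has at most simple poles. This is again a contradiction.
\end{proof}

\subsection{Coefficients that are polynomials in Riemann zeta values}
The next proposition is used only for Corollary~\ref{cor:numbers}.

\begin{prop}\label{prop:period}
Assume the period conjecture. If all $c_{\bk}\in\mathcal{Z}[W^{\pm1}]$ and all but finitely many Laurent coefficients of $f$ at $0$ lie in $\mathbb{Q}[\zeta(2),\zeta(3),\dots]$, then $f\in\mathcal{G}$.
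\end{prop}

\begin{proof}
Put $Z(x_1,\dots,x_d)=\sum\zeta(\bk)|_{T=0}\prod x_i^{k_i-1}$. We use the motivic Galois action and its depth-graded form, the linearized Ihara action \cite{Bro12,Bro21}. Under the conjecture these provide derivations $\mathsf{d}_a$ of $\mathcal{Z}$, for odd $a\ge3$, such that $\mathsf{d}_a$ kills the values of weight less than $a$, lowers the depth, and satisfies
\[
 \mathsf{d}_aZ(x_1,\dots,x_d)\equiv x_1^{a-1}Z(\hat x_1)+\sum_{i=1}^{d-1}(x_{i+1}-x_i)^{a-1}\bigl(Z(\hat x_{i+1})-Z(\hat x_i)\bigr)
\]
modulo depth at most $d-2$. Here $\hat x_i$ means that $x_i$ is omitted. The choice of regularization does not matter, since the two regularizations agree modulo lower depth.

The function $(-1)^{|\bk|}H(\bk)$ is the coefficient of $\prod(x_i-W)^{k_i-1}$ in the expansion of $Z$ at $(W,\dots,W)$. For large $a$ the sum over $i$ does not contribute to it. Hence, if $d$ is the largest depth in $f$ and the $a_i$ are large, then
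\[
 \mathsf{d}_{a_d}\dotsm\mathsf{d}_{a_1}f=\sum_{\dep\bk=d}c_{\bk}\prod_{i=1}^d(-1)^{k_i}\binom{a_i-1}{k_i-1}W^{a_i-k_i}.
\]
The $\mathsf{d}_a$ preserve $\mathbb{Q}[\zeta(2),\zeta(3),\dots]$ and commute on it. So any product of $\mathsf{d}_a$ with large $a$ acts on $f$ independently of its order. The binomial coefficients are linearly independent polynomials in $a_i$, so the part of depth $d$ is symmetric. Removing it preserves the independence of order. By induction, $f$ is a polynomial in the $H(k)$.
\end{proof}

\section{Expansion of the sums in Hurwitz multiple zeta functions}
\subsection{Words and substitutions}
We work with series in noncommuting letters $u,v_1,v_2,\dots$, and put $v=v_1$ and $\alpha=u+v$. The coefficient of a word $\omega$ in $f$ is written $\pr\omega f$. The \emph{height} of a word is the number of its letters $v_k$, its \emph{excess} is the sum of their subscripts, and its \emph{degree} is the excess plus the number of letters $u$.

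To an index $\bmm$ we attach the word $\omega(\bmm)$ by replacing $1$ with $u$ and $m\ge2$ with $v_{m-1}$. By \eqref{eq:prod},
\[
 \mathbf{S}:=\sum_{\bmm}W^{-\deg\omega(\bmm)}S(\bmm)\omega(\bmm)=\prod_n\biggl(1+\frac{u+W\sum_kv_kn^{-k}}{n-W}\biggr),
\]
and $\pr{\omega(\overleftarrow{\bmm})}{\mathbf{S}^{-1}}=\pm W^{-\deg\omega(\bmm)}S^\star(\bmm)$.

Define continuous automorphisms fixing $u$ by
\[
 L_\epsilon v_k=v_k-\epsilon(v_{k+1}+\alpha v_k),\qquad R_\epsilon v_k=v_k-\epsilon(v_{k+1}+v_k\alpha).
\]
Put $\theta_\epsilon=R_\epsilon L_\epsilon^{-1}$ and $\Lambda=L_1^{-1}$. Writing $f'=\theta_\epsilon f$, we have
\begin{gather}
 v_k'-\epsilon(v_{k+1}'+\alpha'v_k')=v_k-\epsilon(v_{k+1}+v_k\alpha),\label{eq:theta}\\
 \Lambda v_k=v_k+\Lambda v_{k+1}+(u+\Lambda v)\Lambda v_k.\label{eq:Lambda}
\end{gather}
In particular, $\Lambda$ has nonnegative coefficients. Define linear operators $G_k$ and $G_k^\star$, which raise the degree by $k$, by
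\[
 (1-\epsilon\alpha)\theta_\epsilon f=f+\sum_{k\ge1}\epsilon^kG_kf,\qquad
 (\theta_\epsilon f)(1-\epsilon\alpha)^{-1}=f+\sum_{k\ge1}\epsilon^kG_k^\star f,
\]
and put $G^{(\star)}_{\bk}=G^{(\star)}_{k_1}\dotsm G^{(\star)}_{k_d}$.

\subsection{The expansion}
Difference equations for the generating functions of Ohno sums were found by Okuda and Ueno \cite{OU}. We obtain an operator form of them by exchanging two factors, as in Borodin's isomonodromy transformations \cite{Bor}, and then solve it.

\begin{prop}\label{prop:expansion}
There are series $\mathbf{C}$ and $\mathbf{C}^\star$, with coefficients in $\mathcal{Z}[T]$ and constant term $1$, such that
\[
 L_{1/W}\mathbf{S}=\sum_{\bk}H(\bk)G_{\bk}\mathbf{C},\qquad
 L_{1/W}\mathbf{S}^{-1}=\sum_{\bk}H(\bk)G^\star_{\bk}\mathbf{C}^\star.
\]
\end{prop}

\begin{proof}
Put $V_n=1-\sum_kv_kn^{-k}$. Multiplying out each factor shows that
\[
 \mathbf{P}(W):=L_{1/W}\mathbf{S}=\prod_n\Bigl(1+\frac\alpha{n-W}\Bigr)V_n,\qquad
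 R_{1/W}\mathbf{S}=\prod_nV_n\Bigl(1+\frac\alpha{n-W}\Bigr).
\]
Regrouping the factors of $\mathbf{P}(W+1)$ gives
\[
 \mathbf{P}(W+1)=\Bigl(1-\frac\alpha W\Bigr)R_{1/W}\mathbf{S}=\Bigl(1+\sum_kG_kW^{-k}\Bigr)\mathbf{P}(W).
\]
Let $\mathbf{H}_G$ be the operator obtained from $\mathbf{H}$ by substituting $G_k$ for $z_k$. By \eqref{eq:Hshift}, the series $\mathbf{C}=\mathbf{H}_G^{-1}\mathbf{P}$ has period $1$. It is holomorphic for $\operatorname{Re}W<1$, and hence entire. For $\operatorname{Re}W\le0$, the factors defining $\mathbf{H}$ and $\mathbf{P}$ have the form $1+e/n+O((1+|W|)n^{-2})$. Each coefficient of $\mathbf{C}$ therefore has polynomial growth, and so is constant. Evaluation at $W=0$ shows that it lies in $\mathcal{Z}[T]$. The same argument applies to $\mathbf{P}^{-1}$ with the operators $G_k^\star$.
\end{proof}

\begin{cor}\label{cor:test}
\textup{(1)} Suppose that $S(\bmm)$ is of gamma type, and put $\omega=\omega(\bmm)$. Then $\pr\omega{G_{\bk}\mathbf{C}}=\pr\omega{\Lambda G_{\bk}1}=0$ for every nontrivial $\bk$.

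\textup{(2)} Suppose that $S^\star(\bmm)$ is of gamma type, and put $\omega=\omega(\overleftarrow{\bmm})$. Then $\pr\omega{\Lambda G^\star_{\bk}1}$ is invariant under permutations of $\bk$.
\end{cor}

\begin{proof}
The coefficient of $H(\bk)$ in $\pr\omega{\mathbf{S}}$ is $\pr\omega{L_{1/W}^{-1}G_{\bk}\mathbf{C}}$, a polynomial in $1/W$. Its constant term is $\pr\omega{G_{\bk}\mathbf{C}}$. By homogeneity, its coefficient of $W^{|\bk|-\deg\omega}$ is $\pr\omega{\Lambda G_{\bk}1}$. Now apply Proposition~\ref{prop:simple} to the coefficient of each power of $T$. For (2), use $\mathbf{S}^{-1}$ and Proposition~\ref{prop:sym}.
\end{proof}

\section{Lower bounds that admit a sum formula}
\subsection{Shortest words}
Let $\partial_j$ be the derivation $u\mapsto0$, $v_k\mapsto[v_{k+j},\alpha]$, to which we add left multiplication by $\alpha$ when $j=0$. By \eqref{eq:theta}, the operator $G_{j+1}$ equals $-\partial_j$ plus terms that increase the length by at least $2$. We have
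\begin{equation}\label{eq:d0}
 \partial_0f=f\alpha+\eta f,\qquad\partial_0^p1=\sum_i\binom piv^{p-i}u^i,
\end{equation}
where $\eta$ is the derivation $u\mapsto[v,u]$, $v_k\mapsto0$.

\begin{lem}\label{lem:top}
Suppose that $S(\bmm)$ or $S^\star(\bmm)$ is of gamma type. If all components of $\bmm$ are at least $2$, then they are equal. Moreover, $\bmm$ is not of the form $(\{c\}^p,1)$ with $c\ge3$ and $p\ge1$.
\end{lem}

\begin{proof}
Let $r=\dep\bmm$, and let $\Lambda_0$ be the substitution $v_k\mapsto\sum_{l\ge k}v_l$, which is the length-preserving part of $\Lambda$. If $\dep\bk=r$, then $\pr{\omega(\bmm)}{\Lambda G_{\bk}1}$ is $(-1)^r$ times
\[
 \tau(\bk)=\pr{\omega(\bmm)}{\Lambda_0\partial_{k_1-1}\dotsm\partial_{k_r-1}1}.
\]
The anti-automorphism that negates every letter conjugates the shortest part of $G_k$ into that of $G^\star_k$. Hence $\pr{\omega(\overleftarrow{\bmm})}{\Lambda G^\star_{\bk}1}=\tau(\bk)$. In both cases $\tau$ is symmetric by Corollary~\ref{cor:test}. It vanishes when $k_r\ge2$, and therefore for all nontrivial $\bk$.

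Suppose that all $m_i\ge2$. For $j\ge1$ and $1\le p<r$, we have
\[
 \partial_0^{r-p-1}\partial_j\partial_0^p1\equiv[v_{j+1},v^p]v^{r-p-1}
\]
modulo words containing $u$. Thus $m_1\ge j+2$ if and only if $m_{p+1}\ge j+2$, which proves the first assertion.

The terms of $\partial_1\partial_0^p1$ whose only $u$ is the last letter are $v^{p-1}v_2u+p[v_2,v^{p-1}]u$. So $\bmm=(\{c\}^p,1)$ with $c\ge3$ would give $\tau(2,\{1\}^p)=1$.
\end{proof}

\subsection{Multiple zeta values}
\begin{lem}\label{lem:decay}
If $\bmm$ is admissible and $S(\bmm)$ is of gamma type, then no component $1$ of $\bmm$ lies to the left of a component greater than $2$.
\end{lem}

\begin{proof}
For a word $\omega$, let $\kappa(\omega)$ be the minimum, over the factorizations $\omega=\omega_1\omega_2$, of the number of letters $u$ in $\omega_1$ plus the sum of $k-1$ over the letters $v_k$ of $\omega_2$. We must show that $\kappa(\omega(\bmm))=0$. Put $W=-X$ and let $X\to+\infty$.

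First let $\bmm$ be any admissible index, and put $\nu=\min_{0\le i\le r}\bigl(i+\sum_{j>i}(m_j-1)\bigr)$. We claim that
\[
 \sum_{0<n_1<\dots<n_r}\prod_j\frac1{n_j^{m_j-1}(n_j+X)}=X^{-\nu+o(1)}.
\]
For the lower bound, take $n_j=j$ for $j\le i$ and $X<n_j\le2X$ for $j>i$. For the upper bound, consider the terms in which exactly $n_1,\dots,n_i$ are at most $X$. The sum over $n_{i+1},\dots,n_r$ is $O(X^{-\sum_{j>i}(m_j-1)})$. A linear function of the $\log n_j$ on a simplex is largest at a vertex, so
\[
 \prod_{j\le i}n_j^{2-m_j}\le\max_{0\le l\le i}X^{\sum_{l<j\le i}(2-m_j)}.
\]
The sum over $n_1,\dots,n_i$ is therefore at most $(1+\log X)^i\max_lX^{-l-\sum_{l<j\le i}(m_j-1)}$. This proves the claim. If $\omega=\omega(\bmm)$ has height $h$, then $\nu-h=\kappa(\omega)$, and so
\begin{equation}\label{eq:size}
 \pr\omega{\mathbf{S}}=(-1)^hX^{-\kappa(\omega)+o(1)}.
\end{equation}

We have $L_{1/W}v_k=v_k+X^{-1}(v_{k+1}+uv_k+vv_k)$. Hence $P=\pr\omega{L_{1/W}\mathbf{S}}$ is a finite sum of terms $X^{-p}\pr{\tilde\omega}{\mathbf{S}}$, where $\omega$ arises from $\tilde\omega$ by $p$ moves of the kinds $v_k\to v_{k+1}$, $v_k\to uv_k$, and $v_k\to vv_k$. The word $\tilde\omega$ again comes from an admissible index. A move of the first two kinds increases $\kappa$ by at most $1$, and a move of the third kind does not increase it.

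By \eqref{eq:size}, a term involving the third kind has absolute value at most $X^{-\kappa(\omega)-1+o(1)}$. The other terms all have sign $(-1)^h$, have absolute value at most $X^{-\kappa(\omega)+o(1)}$, and include $\pr\omega{\mathbf{S}}$ itself. Thus
\[
 |P|=X^{-\kappa(\omega)+o(1)}.
\]

If $S(\bmm)$ is of gamma type, then Corollary~\ref{cor:test} shows that $P$ is a linear combination of the $H(\{1\}^j)$ with constant coefficients. With Euler's constant $\gamma$, we have $\sum_jH(\{1\}^j)t^j=e^{\gamma t}\Gamma(1+X)/\Gamma(1+X-t)$, so $H(\{1\}^j)\sim(\log X)^j/j!$. A nonzero combination cannot tend to $0$, and therefore $\kappa(\omega)=0$.
\end{proof}

\begin{lem}\label{lem:both}
If $\bmm$ is admissible and $S(\bmm)$ is of gamma type, then $\bmm$ does not have both a component $1$ and a component greater than $2$.
\end{lem}

\begin{proof}
Suppose that it has both. By Lemma~\ref{lem:decay}, the last component greater than $2$ precedes the first $1$. Let $q$ be the number of components between them, and let $h$ be the height of $\omega=\omega(\bmm)$. Put $\bk=(\{1\}^q,2,\{1\}^{h-q})$. We show that $\pr\omega{\Lambda G_{\bk}1}\ne0$, contrary to Corollary~\ref{cor:test}.

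We work modulo words ending in $u$, whose span is stable under all our operators. Modulo terms of larger excess, $\theta_\epsilon f\equiv(1-\epsilon u)^{-1}f(1-\epsilon u)$, so that $(1-\epsilon\alpha)\theta_\epsilon f\equiv f$. Thus each $G_k$ increases both the excess and the length. A word $\tilde\omega$ occurring in $G_{\bk}1$ therefore has degree $h+2$, and its length and excess are at least $h+1$.

If $\pr\omega{\Lambda\tilde\omega}\ne0$, then $\tilde\omega$ has height at most $h$. These conditions force it to consist of one $u$, one $v_2$, and $h-1$ letters $v$. By \eqref{eq:Lambda}, such a word has $\pr\omega{\Lambda\tilde\omega}>0$ precisely when $\omega$ arises from it by raising subscripts and inserting letters $u$. In particular, its $v_2$ precedes its $u$.

By \eqref{eq:d0}, we have $\partial_0(v^av_2v^buv^c)\equiv v^av_2v^{b+1}uv^c$. The words of $\partial_0^q\partial_1\partial_0^{h-q}1$ in which $v_2$ precedes a $u$ thus add up to
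\[
 \sum_{a+c=h-q-1}v^av_2v^quv^c.
\]
Each contributes nonnegatively, and by the choice of $q$ one contributes positively.
\end{proof}

\begin{prop}\label{prop:nec}
If $S(\bmm)$ is of gamma type, then $\bmm\in\mathcal{L}$.
\end{prop}

\begin{proof}
Write $\bmm=(\bn,\{1\}^b)$ with $\bn$ admissible. Differentiation in $T$ shows that $S(\bn,\{1\}^j)$ is of gamma type for all $j\le b$. If $\bn$ has a component greater than $2$, then Lemmas~\ref{lem:both} and \ref{lem:top} show that $\bn$ is constant and $b=0$. Otherwise $\bn=(\{1\}^{a_1},2,\dots,\{1\}^{a_h},2)$. Lemma~\ref{lem:F} with $A_h=0$ gives $S(\bn)=S(a_h+2,\dots,a_1+2)$, so the $a_i$ are equal by Lemma~\ref{lem:top}.
\end{proof}

\subsection{Multiple zeta-star values}
From now on $f'$ means $\theta_1f$. Put $J=(1-\alpha)^{-1}$, $\chi=[u,v]$, and
\[
 \Delta_l=\sum_{k\ge1}(G_k^\star G_l^\star-G_l^\star G_k^\star)1=(\alpha')^lJ-G_l^\star J.
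\]
Suppose that $S^\star(\bmm)$ is of gamma type and $\omega=\omega(\overleftarrow{\bmm})$. By Corollary~\ref{cor:test},
\begin{equation}\label{eq:startest}
 \pr\omega{\Lambda\Delta}=0\quad\text{for every homogeneous part $\Delta$ of $\Delta_l$.}
\end{equation}
The part of degree $\deg\omega$ gives $\pr\omega{\Delta_l}=0$. Since $\theta_\epsilon\alpha=\alpha+\epsilon\chi+\dotsb$ and $J\chi J=Jv-vJ$, we have $G_1^\star J=Jv-vJ+J\alpha$, and hence
\begin{equation}\label{eq:Delta1}
 \Delta_1=v'J-Jv.
\end{equation}
The ideal generated by $v_2,v_3,\dots$ is stable under our operators. Modulo this ideal, \eqref{eq:theta} takes the two equivalent forms
\begin{equation}\label{eq:uv}
 (1-\alpha')v'=v(1-\alpha),\qquad\alpha'(1-v')=(1-v)\alpha.
\end{equation}

\begin{lem}\label{lem:three}
Let $\bn$ be a nonempty index with components in $\{1,2\}$, and suppose that $S^\star$ is of gamma type at every initial segment of $\bn$. Then $S^\star(\bn,k+1)$ is not of gamma type for $k\ge2$.
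\end{lem}

\begin{proof}
Let $v_kY$ be the part of $v'$ made of the words in which $v_k$ comes first and is followed by a word in $u,v$. Summing \eqref{eq:theta} over the subscripts gives $v'-\alpha'\sum_jv_j'=v-\sum_jv_j\alpha$. Comparing words of this form, we get $Y(1-v')=-\alpha$ as series in $u,v$. By \eqref{eq:uv}, it follows that $Y=-(1-v)^{-1}\alpha'$. For $\omega=\omega(\overleftarrow{\bn})$, equation \eqref{eq:Delta1} now gives
\[
 \pr{v_k\omega}{\Delta_1}=\pr\omega{YJ}=-\pr\omega{(1-v)^{-1}(uJ+Jv+\Delta_1)}.
\]
By hypothesis, no final segment of $\omega$ occurs in $\Delta_1$. Every nonempty word in $u,v$ has a positive coefficient in $(1-v)^{-1}(uJ+Jv)$. Thus $\pr{v_k\omega}{\Delta_1}<0$, contrary to \eqref{eq:startest}.
\end{proof}

In the rest of this subsection we set $v_2=v_3=\dots=0$ and $\beta=\Lambda v$. Then $\beta=v+u\beta+\beta^2$. So $\beta$ has a positive coefficient at every word ending in $v$, and has no other terms. Put
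\[
 E=\beta v-v\beta,\qquad E_1=\beta E+u^2\beta^2-\beta u^2\beta.
\]

\begin{lem}\label{lem:E}
Suppose that $S^\star(\bmm)$ is of gamma type and that $\omega(\overleftarrow{\bmm})=\omega u^s$, where $\omega$ is a word in $u,v$ ending in $v$. Then $\pr\omega E=0$ if $s\ne1$, and $\pr\omega{E_1}=0$ if $s=1$.
\end{lem}

\begin{proof}
By \eqref{eq:theta}, we have $\theta_\epsilon\alpha=\alpha+\epsilon\chi+\epsilon^2(\chi v+\alpha\chi)+\dotsb$. With \eqref{eq:uv}, this gives
\[
 K:=v'J=(1-\alpha')^{-1}v=\bigl(1+\alpha+(\alpha^2+\chi)+(\alpha^3+\chi\alpha+2\alpha\chi+\chi v)+\dotsb\bigr)v.
\]
Modulo words ending in $v$, we have
\[
 (\alpha')^2J=\alpha'uJ+\alpha'K\equiv u^2J+K(u+\chi J).
\]
Using $J\chi J=Jv-vJ$, we also have
\[
 G_2^\star J=J(\chi v+\alpha\chi)J+J\chi J\chi J+J\chi J\alpha+J\alpha^2\equiv(u^2-v^2)J+Jvu.
\]
Therefore
\[
 \Delta_2\equiv(K-Jv)u+KuvJ-KvuJ+v^2J.
\]

The map $\Lambda$ preserves the number of final letters $u$, so we collect the words ending in $vu^s$. For $s=0$, the part of $\Delta_1=K-Jv$ of degree $3$ is $\chi v$. For $s\ge2$, these words of degree $s+3$ in $\Delta_2$ add up to
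\[
 (vuv-\alpha v^2+v^3)u^s=-\chi vu^s.
\]
For $s=1$, those of degree $5$ in $\Delta_2$ add up to
\begin{multline*}
 \bigl((\chi\alpha+2\alpha\chi+\chi v)+(vuv+\alpha vu)-(\alpha^2v+\chi v+v^2u)+v^2\alpha\bigr)vu\\
 =(v\chi+[u^2,v])vu.
\end{multline*}
Finally, $\Lambda(\chi v)=[u\beta,\beta]=[\beta-v-\beta^2,\beta]=E$, and hence $\Lambda((v\chi+[u^2,v])v)=E_1$. The lemma follows from \eqref{eq:startest}.
\end{proof}

\begin{prop}\label{prop:necstar}
If $S^\star$ is of gamma type at every initial segment of $\bmm$, including $\bmm$ itself, then $\bmm\in\mathcal{L}^\star$.
\end{prop}

\begin{proof}
A shortest counterexample has the form $\bmm=(\bn,d)$ with $\bn\in\mathcal{L}^\star$ nonempty. Lemma~\ref{lem:top} excludes $\bn=\{c\}^p$ with $c\ge3$, and Lemma~\ref{lem:three} then excludes $d\ge3$. Going through $\mathcal{L}^\star$ leaves the following cases, where $h\ge2$ and $\omega$ is as in Lemma~\ref{lem:E}.
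\[
\begin{array}{l|l|l}
 \bmm&\omega&\text{contributing term}\\\hline
 (\{1\}^s,2,\{1\}^a,2),\ s\ne1,\ a\ge1&vu^av&-v\beta\text{ in }E\\
 (\{1\}^s,\{2\}^h,1),\ s\ne1&uv^h&\beta v\text{ in }E\\
 (1,2,\{1\}^a,2),\ a\ge2&vu^av&-\beta u^2\beta\text{ in }E_1\\
 (1,\{2\}^h,1,1)&u^2v^h&u^2\beta^2\text{ in }E_1\\
 (\{1,2\}^h,1,1)&u(uv)^h&u^2\beta^2\text{ in }E_1\\
 (1,\{2\}^h,1,2)&vuv^h&\beta E\text{ in }E_1\\
 (\{1,2\}^h,2)&v^2(uv)^{h-1}&\beta E\text{ in }E_1
\end{array}
\]
Every word in $\beta E$ contains $v^2$, and no power of $v$ occurs in $E$. It follows that in each row only the indicated term contributes to the coefficient of $\omega$. In the first five rows its contribution is nonzero by the positivity of $\beta$. In the last two rows it equals $\pr{uv^{h-1}}\beta>0$ and $-\pr{(uv)^{h-1}}\beta<0$, respectively. Each case contradicts Lemma~\ref{lem:E}.
\end{proof}

\subsection{Proof of the main theorem}
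\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every element of $\mathcal{P}$ is of gamma type, since $\psi_1(W)=-\gamma-\Gamma'(1-W)/\Gamma(1-W)$. The assertion about $S(\bmm)$ thus follows from Propositions~\ref{prop:suff} and \ref{prop:nec}. For the same reason, (b) implies (c).

Inspection of the lists shows that (a) holds precisely when both $\bmm$ and $\overleftarrow{\bmm}$ lie in $\mathcal{L}$, or in $\mathcal{L}^\star$ in the star case. These sets are closed under taking initial segments. So (a) implies (b) by \eqref{eq:split} and Propositions~\ref{prop:suff} and \ref{prop:suffstar}.

Assume (c), and put $e=m_{i+1}+\dots+m_r$. By \eqref{eq:split}, the coefficient of $y^e$ in $S^{(\star)}_{1,y}(\bmm)$ is
\[
 W^e\Bigl(\zeta^{(\star)}(m_r,\dots,m_{i+1})S^{(\star)}(m_1,\dots,m_i)+\sum_{j>i}b_jS^{(\star)}(m_1,\dots,m_j)\Bigr)
\]
with $b_j\in\mathcal{Z}[T]$. The polynomial $\zeta^{(\star)}(m_r,\dots,m_{i+1})$ in $T$ has a positive leading coefficient, so it is nonzero. By downward induction on $i$, every $S^{(\star)}(m_1,\dots,m_i)$ is of gamma type. The coefficients of $S^{(\star)}_{x,1}(\bmm)$ give the same conclusion for $\overleftarrow{\bmm}$. Propositions~\ref{prop:nec} and \ref{prop:necstar} now give (a).
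\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
The first assertion holds because $\mathcal{P}\subset\mathcal{R}[[W]]$. For the second, suppose that all but finitely many coefficients lie in $\mathcal{R}[x,y]$. By \eqref{eq:split} and Proposition~\ref{prop:expansion}, the series $S(\bmm)$ and those in condition (c) are $\mathcal{Z}[T][W^{\pm1}]$-linear combinations of the $H(\bk)$. Proposition~\ref{prop:period}, applied to the coefficient of each power of $T$, shows that the relevant series are of gamma type. Hence $\bmm$ is in the corresponding list by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.
\bibitem{Bor} A.~Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.
\bibitem{Bou} O.~Bouillot, \emph{On Hurwitz multizeta functions}, Adv. in Appl. Math. \textbf{71} (2015), 68--124.
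\bibitem{Bro12} F.~Brown, \emph{Mixed Tate motives over $\mathbb{Z}$}, Ann. of Math. \textbf{175} (2012), 949--976.
\bibitem{Bro21} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.
\bibitem{HHT} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, and R.~Tauraso, \emph{New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3131--3159.
\bibitem{HMS} M.~Hirose, H.~Murahara, and S.~Saito, \emph{Generating functions for sums of polynomial multiple zeta values}, arXiv:2011.04220.
\bibitem{HMSOhno} M.~Hirose, H.~Murahara, and S.~Saito, \emph{Ohno relation for regularized multiple zeta values}, arXiv:2105.09631.
\bibitem{HMSheight} M.~Hirose, H.~Murahara, and S.~Saito, \emph{Interpolated polynomial multiple zeta values of fixed weight, depth, and height}, arXiv:2211.00265.
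\bibitem{Iga} M.~Igarashi, \emph{A parametrized generalization of Ohno's relation for multiple zeta values}, arXiv:0908.2536.
\bibitem{IKZ} K.~Ihara, M.~Kaneko, and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{Joy} S.~Joyner, \emph{On an algebraic version of the Knizhnik--Zamolodchikov equation}, arXiv:1009.5659.
\bibitem{KMO} H.~Kawamura, T.~Maesaka, and M.~Ono, \emph{Weighted sum formula for variants of half multiple zeta values}, Int. J. Number Theory \textbf{20} (2024), 2329--2353.
\bibitem{MO} T.~Maesaka and M.~Ono, \emph{A generating function identity for finite and symmetric multiple zeta values via Dougall's bilateral ${}_2H_2$ summation}, arXiv:2610.17957.
\bibitem{MS} H.~Murahara and S.~Saito, \emph{Restricted sum formula for finite and symmetric multiple zeta values}, Pacific J. Math. \textbf{303} (2019), 325--335.
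\bibitem{Ohno} Y.~Ohno, \emph{A generalization of the duality and sum formulas on the multiple zeta values}, J. Number Theory \textbf{74} (1999), 39--43.
\bibitem{OU} J.~Okuda and K.~Ueno, \emph{New approach to Ohno relation for multiple zeta values}, arXiv:math/0106148.
\bibitem{SY} S.~Seki and S.~Yamamoto, \emph{A new proof of the duality of multiple zeta values and its generalizations}, Int. J. Number Theory \textbf{15} (2019), 1261--1265.
\bibitem{Zhao} J.~Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694.
\end{thebibliography}

\end{document}
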